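\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\RDP}{R_{\mathrm{DP}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Carbon Copying Onto Unevenly Dirty Paper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common message is sent to $K$ receivers whose links carry jointly Gaussian interferences known noncausally to the transmitter. The number of receivers, the interference covariance and the signal-to-noise ratio are arbitrary. We determine the capacity exactly whenever each interference differs from some common component by a term whose power is at most $(3+2\sqrt3)/9\approx0.718$ times the noise power. In this range a single Gaussian dirty paper code is optimal, and the constant is the largest for which this is true. When the receivers have arbitrary unequal gains, the same conclusion holds with the constant $1/4$. The converse rests on an entropy inequality of Brascamp--Lieb type with an additional term for the state.
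\end{abstract}

\section{Introduction}

Gel'fand and Pinsker \cite{GP} found the capacity of a channel whose state is known noncausally to the encoder. Costa \cite{Costa} showed that additive Gaussian interference known in this way causes no loss. The situation changes when one codeword must serve several receivers that see different interferences. The same difficulty arises with one receiver when the transmitter is unsure of the gains with which the signal and the interference arrive.

Khisti, Erez, Lapidoth and Wornell \cite{KELW} studied this multicast problem. For two Gaussian receivers they gave upper and lower bounds that meet as the signal power tends to infinity and, for independent interferences, as the interference power does. They also proposed the correlated case as a model of robust dirty paper coding, which they treated for two receivers.

The rate of a single Gel'fand--Pinsker codebook decoded by all receivers appears in \cite{KELW} and in the work of Mitran, Devroye and Tarokh \cite{MDT}. Piantanida and Shamai \cite{PS} and Nair, El Gamal and Chia \cite{NEC} showed that this rate is not the capacity in general. Sharper bounds for interferences that are multiples of one sequence are also given in \cite{PS}. Rini and Shamai \cite{RS} determined the capacity to within $2.25$ bits for any number of independent, identically distributed (i.i.d.) interferences. They also obtained constant gaps for equally correlated interferences and for certain families of scaled ones.

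This paper gives an exact capacity result that assumes no symmetry and no structure in the covariance. It holds for any number of receivers and at every signal power. We require only that the part of the interference that differs from one receiver to another lie somewhat below the noise, and for equal noise powers we find the best possible constant in this requirement. The interferences themselves may be arbitrarily strong.

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} states the capacity theorem, applies it to robust dirty paper coding, and shows that its constant is sharp. Section~\ref{sec:concl} lists what is not settled here. The converse is proved in the Appendices.

\section{Multicast Channel Model}\label{sec:model}

Receiver $k$ observes
\begin{equation}
Y_k^n=X^n+S_k^n+Z_k^n,\qquad k=1,\dots,K.
\end{equation}
All symbols are real and all logarithms are natural. The vector $(S_1,\dots,S_K)$ is zero-mean Gaussian with an arbitrary covariance, and is i.i.d.\ in time. The noise $Z_k^n$ is i.i.d.\ $\cN(0,N_k)$ with $N_k>0$, independent of the message and the interferences. Nonzero link gains are absorbed into $S_k$ and $N_k$. If the covariance has rank $d$, we write
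\[
S_k=s_k\cdot G,\qquad G\sim\cN(0,I_d),\quad s_k\in\R^d,
\]
so that knowing the interferences is the same as knowing $G$.

\begin{defn}
A code of length $n$ and rate $R$ maps a uniform message $W\in\{1,\dots,\lceil e^{nR}\rceil\}$, independent of $G^n$, and the sequence $G^n$ to an input satisfying $\frac1n\sum_iE[X_i^2]\le P$, where $P>0$. Receiver $k$ estimates $W$ from $Y_k^n$ alone. The capacity $C$ is the supremum of the rates at which the probability that some receiver errs can be made to vanish.
\end{defn}

\section{Capacity Under Bounded Mismatch}\label{sec:main}

For zero-mean jointly Gaussian $(U,X,G)$, independent of the noises, with $U$ scalar and $E[X^2]\le P$, put $I_k=I(U;Y_k)-I(U;G)$. The best rate of a single Gaussian dirty paper code is
\begin{equation}\label{eq:RDP}
\RDP=\max_{(U,X)}\ \min_k I_k .
\end{equation}
Appendix~\ref{app:opt} shows, for every channel, that the maximum is positive and is attained with $X$ a function of $(U,G)$. Here $X$ is not a function of $G$ alone, since that would give $I_k\le0$. We may therefore take $X=X'+x\cdot G$ and $U=X'+\alpha\cdot G$, with $X'\sim\cN(0,P')$ independent of $G$. This gives
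\begin{equation}\label{eq:explicit}
\RDP=\max_{\substack{x,\alpha\in\R^d\\ 0<P'\le P-|x|^2}}\ \min_k\ \frac12\log
\frac{P'}{P'+|\alpha|^2-\dfrac{(P'+\alpha\cdot(x+s_k))^2}{P'+|x+s_k|^2+N_k}} .
\end{equation}

\begin{thm}\label{thm:main}
Let $r_*=(3+2\sqrt3)/9$. Suppose that some linear combination $A$ of $S_1,\dots,S_K$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $\Var(S_k-A)+N_k\le(1+r_*)\min_lN_l$ for all $k$;
\item[(b)] $\Var(S_k-A)\le N_k/4$ for all $k$.
\end{enumerate}
Then $C=\RDP$ for every $P>0$. In particular, if all noise powers equal $N$, this holds whenever $\Var(S_k-A)\le r_*N$ for all $k$.
\end{thm}

\begin{IEEEproof}
Achievability is the known binning argument \cite{Costa,KELW,MDT}. Each message is given $e^{n(I(U;G)+\epsilon)}$ independent Gaussian codewords, and the encoder selects one that is jointly typical with $G^n$. Receiver $k$ identifies this codeword if $R+I(U;G)+\epsilon<I(U;Y_k)$. The converse is proved in Appendices~\ref{app:ineq}--\ref{app:T}.
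\end{IEEEproof}

\subsubsection*{Some Further Remarks}

\begin{enumerate}
\item The component $A$ may have any power, and the residuals $S_k-A$ may be correlated with $A$ and with each other in any way. The receivers then prefer different dirty paper parameters, and the optimal code is a compromise among them.

\item For equal noise powers, condition (a) says that the vectors $s_k$ lie in a ball of squared radius $r_*N$. Neither $K$ nor $d$ enters.

\item Conditions (a) and (b) are used only to verify the finite-dimensional inequality \eqref{eq:crit} at the maximizer of \eqref{eq:RDP}. Any other channel that passes this test also has $C=\RDP$.
\end{enumerate}

\subsection{Robust Dirty Paper Coding and Sharpness of the Constant}

In the robust coding example of \cite{KELW}, the encoder knows a scalar interference $G$ but not its gain. After normalization, $S_k=\beta_kG$ and $N_k=1$. Label the gains so that $\beta_1$ is the smallest and $\beta_2$ the largest.

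Fix $x$ and $P'$ in \eqref{eq:explicit}. Put $T=1+P'$ and $\alpha=aP'/\sqrt T$, and let $\phi_k=\arctan((\beta_k+x)/\sqrt T)$. Then
\begin{equation}\label{eq:psi}
e^{-2I_k}=1-\frac{P'}{T}\,\psi_k(a),\qquad \psi_k(a)=(\cos\phi_k+a\sin\phi_k)^2-a^2 .
\end{equation}
Write $\phi_1=\phi-\Delta$ and $\phi_2=\phi+\Delta$. At $a=\tan\phi$ we have $\psi_k=\cos^2(\phi_k-\phi)/\cos^2\phi-\tan^2\phi$, which is smallest for $k=1,2$. At this point
\begin{equation}\label{eq:slopes}
\psi_1=\psi_2=1-\frac{\sin^2\Delta}{\cos^2\phi}=\frac{\cos\phi_1\cos\phi_2}{\cos^2\phi},\qquad
\psi_1'=-\frac{2\sin\Delta\cos\phi_1}{\cos\phi},\qquad
\psi_2'=\frac{2\sin\Delta\cos\phi_2}{\cos\phi}.
\end{equation}
The functions $\psi_k$ are concave and these slopes have opposite signs, so $a=\tan\phi$ is optimal. The resulting rate increases with $P'$. Hence, for all gains,
\begin{equation}\label{eq:robust}
\RDP=\max_{x^2\le P}\frac12\log\frac{1+P-x^2}{1+\varepsilon(x)(P-x^2)},\qquad
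\varepsilon(x)=\left(\frac{\beta_2-\beta_1}{\sum_{k=1}^2\sqrt{1+P-x^2+(\beta_k+x)^2}}\right)^{2}.
\end{equation}
The term $x=0$ is the single-layer rate of \cite{PS}, where $\varepsilon(0)$ is called the mismatch factor. Taking $A=(\beta_1+\beta_2)G/2$ in Theorem~\ref{thm:main} gives the following.

\begin{corol}
For any number of possible gains with $(\beta_2-\beta_1)^2\le4r_*\approx2.873$, the capacity equals \eqref{eq:robust} at every $P$.
\end{corol}

The same example shows that $r_*$ cannot be increased.

\begin{thm}\label{thm:sharp}
For every $r>r_*$ and $K\ge2$ there is a channel with $N_k=1$ and $\Var(S_k-A)\le r$ for all $k$ such that $C>\RDP$ for all sufficiently small $P$.
\end{thm}

\begin{IEEEproof}
It suffices to treat $K=2$, since a gain can be repeated. Let $\beta_1=\tan(\phi-\Delta)$ and $\beta_2=\tan(\phi+\Delta)$, where $u=\tan^2\Delta=2\sqrt3-3$. At $\phi=\pi/2-2\Delta$,
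\[
\Big(\frac{\beta_2-\beta_1}{2}\Big)^2=\frac{\cos^2\Delta}{\sin^23\Delta}=\frac{(1+u)^2}{u(3-u)^2}=\frac1{3u}=r_* .
\]
Choose $\phi$ slightly larger, so that the left side is still at most $r$. As $P\to0$, \eqref{eq:robust} gives $\RDP=\frac P2\psi_1(\tan\phi)+o(P)$, where $\psi_k$ is now formed with the angles $\phi\mp\Delta$.

Consider a code in two parts. For a fraction $\theta$ of the block, use a dirty paper code with $x=0$, $P'=P$ and parameter $a$. Receiver 1 decodes if $R<\theta I_1$. Receiver 2 obtains a list of messages whose size has exponent at most $\max\{R-\theta I_2,0\}$. In the rest of the block, send a random hash of the message to receiver 2 with Costa's code. This achieves
\[
\min\Big\{\theta I_1,\ \theta I_2+\frac{1-\theta}2\log(1+P)\Big\}.
\]
For $a$ slightly below $\tan\phi$ we have $\psi_1>\psi_2$. By \eqref{eq:psi}, the choice $\theta=1/(1+\psi_1-\psi_2)$ then gives the rate $\frac P2\,\psi_1/(1+\psi_1-\psi_2)+o(P)$. By \eqref{eq:slopes},
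\[
\frac{d}{da}\log\frac{\psi_1}{1+\psi_1-\psi_2}\bigg|_{a=\tan\phi}
=\frac{2\sin\Delta\,\cos(\phi+2\Delta)}{\cos(\phi+\Delta)}<0 .
\]
Thus a slightly smaller $a$ gives a coefficient of $P$ strictly larger than that of $\RDP$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:concl}

With equal noise powers, one Gaussian dirty paper code achieves the multicast capacity for all $K$, all covariances and all $P$ up to a mismatch-to-noise ratio of $r_*$, and up to no larger ratio. We have not determined the capacity beyond this threshold, where further codebooks can help. We also do not claim that the constant $1/4$ for arbitrary gains is optimal.

\appendices

\section{An Entropy Inequality}\label{app:ineq}

Fix weights $\lambda_k>0$ summing to one, a number $\gamma\in(0,1]$, and vectors $y_k\in\R^{1+d}$ with $|y_k|\le1$. Put $\kappa=1-\gamma$, and let $\Pi$ be the projection onto the last $d$ coordinates. Let $D(\cdot)$ denote relative entropy with respect to the standard Gaussian law.

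\begin{defn}
These data have \emph{property (T)} if the following holds for every real Hilbert space $\cH$, every orthogonal projection $\Pi'$ on $\cH$, all $g_k\in\cH$, and all $\rho\ge\sum_k\lambda_k\|g_k\|^2$. With $\bar g=\sum_k\lambda_kg_k$ and $w=\sum_k\lambda_k\,y_k\otimes g_k$,
\begin{equation}\label{eq:T}
\|\bar g\|^2-\kappa\|\Pi'\bar g\|^2\le\gamma\rho
\quad\Longrightarrow\quad
\|w\|^2-\kappa\|(\Pi\otimes\Pi')w\|^2\le\gamma\rho .
\end{equation}
\end{defn}

\begin{lemma}\label{lem:ineq}
Let $V$ be a random $(1+d)\times n$ matrix with finite second moment, and let $G$ consist of its last $d$ rows. Let $Y_k=V^Ty_k+\sqrt{1-|y_k|^2}\,Z$, where $Z\sim\cN(0,I_n)$ is independent of $V$. If (T) holds, then
\begin{equation}\label{eq:ineq}
\sum_k\lambda_kD(Y_k)\le\gamma D(V)+\kappa D(G).
\end{equation}
\end{lemma}

Without its last term, \eqref{eq:ineq} is the entropy form of the Gaussian Brascamp--Lieb inequality; see \cite{CC}. That inequality requires $\sum_k\lambda_ky_ky_k^T\preceq\gamma I$. In our application this condition fails whenever $\kappa>0$ and the optimal $U$ is correlated with $G$, as \eqref{eq:null} shows. We argue instead from the optimality conditions of an extremal law, as Rothaus \cite{Rothaus} did for logarithmic Sobolev inequalities. The perturbation in Step 4 is of the kind used by Gohari and Anantharam \cite{GA}.

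\begin{IEEEproof}
Apply (T) with $\cH=\R$, $\Pi'=1$ and $\rho=\sum_k\lambda_kg_k^2$. The premise holds by Jensen's inequality. The conclusion says that the matrix with columns $\sqrt{\lambda_k}(I-\kappa\Pi)^{1/2}y_k$ has squared operator norm at most $\gamma$. Therefore
\begin{equation}\label{eq:quad}
\sum_k\lambda_ky_ky_k^T\preceq\gamma(I-\kappa\Pi)^{-1}=\gamma I+\kappa\Pi .
\end{equation}
Fix $\theta\in(0,1)$ and redefine $Y_k=\theta V^Ty_k+\sqrt{\epsilon_k}\,Z$, where $\epsilon_k=1-\theta^2|y_k|^2>0$. We show that
\[
\Phi=\gamma D(V)+\kappa D(G)-\sum_k\lambda_kD(Y_k)
\]
is nonnegative. The lemma follows on letting $\theta\to1$, by lower semicontinuity of $D(Y_k)$. Below, $c$ denotes finite positive constants.

\emph{Step 1: A minimizer exists.} Up to an additive constant,
\[
\Phi=\tfrac12E\tr(V^THV)-\gamma h(V)-\kappa h(G)+\sum_k\lambda_kI(V;Y_k),
\]
where $H=\gamma I+\kappa\Pi-\theta^2\sum_k\lambda_ky_ky_k^T\succeq(1-\theta^2)\gamma I$. The entropies are at most $c+c\log(1+E|V|^2)$. Hence $\Phi$ is bounded below, and a minimizing sequence has bounded second moments. Pass to a weakly convergent subsequence. The quadratic term and the mutual informations are lower semicontinuous. The entropy $h(V)$ equals a constant plus $E|V|$ minus the relative entropy to the density proportional to $e^{-|v|}$. Since $E|V|$ converges, $h(V)$ is upper semicontinuous along the subsequence, and so is $h(G)$. The limit is therefore a minimizer. From now on $V$ has this law.

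\emph{Step 2: Its density.} Let $f_k$ be the density of $Y_k$ relative to the standard Gaussian. It is smooth and positive, $\log f_k(z)\le|z|^2/2+c$, and
\[
j_k(z):=\nabla\log f_k(z)=z+\epsilon_k^{-1}E[\theta V^Ty_k-z\mid Y_k=z].
\]
Conditioning on $Y_k=z$ reweights the law of $V$ by a decreasing function of $|\theta V^Ty_k-z|$, so it cannot increase the mean of that distance. Thus $|j_k(z)|\le c(1+|z|)$.

Let $F(v)=\sum_k\lambda_kE\log f_k(\theta v^Ty_k+\sqrt{\epsilon_k}Z)$. This function is $C^1$, and its gradient grows at most linearly. Write $v=(v_0,s)$ for the first row and the remaining rows. By \eqref{eq:quad},
\begin{equation}\label{eq:F}
-c(1+|v|^2)\le F(v)\le\tfrac{\theta^2}2(\gamma|v_0|^2+|s|^2)+c .
\end{equation}
Every law satisfies $\sum_k\lambda_kD(Y_k)\ge EF(V)$, and our minimizer gives equality. It therefore also minimizes $\gamma D(V)+\kappa D(G)-EF(V)$.

Put $\Xi(s)=Ee^{F(Z,s)/\gamma}$, and let $Q$ be the law with density
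\begin{equation}\label{eq:gibbs}
f(v)=\text{const}\cdot e^{F(v)/\gamma}\,\Xi(s)^{-\kappa}
\end{equation}
relative to the standard Gaussian. By \eqref{eq:F}, the marginal of $s$ has relative density proportional to $\Xi^\gamma\le ce^{\theta^2|s|^2/2}$. Also, $E_Q[e^{(1-\theta^2)|v_0|^2/4}\mid s]\le e^{c(1+|s|^2)}$. So $Q$ is well defined and has a finite second moment. For any law $\pi$ of $V$, the chain rule gives
\[
\gamma D(V)+\kappa D(G)-EF(V)=\gamma D(\pi_{V|G}\|Q_{V|G}\mid\pi_G)+D(\pi_G\|Q_G)+\text{const}.
\]
Hence the minimizer is $Q$.

\emph{Step 3: A first-order identity.} Let $\cH$ be the space of square-integrable $\R^n$-valued functions of $V$, and set
\[
\Pi'=E[\,\cdot\mid G],\qquad g_k=E[j_k(Y_k)\mid V],\qquad \rho=\sum_k\lambda_kE|j_k(Y_k)|^2 .
\]
Then $\rho\ge\sum_k\lambda_k\|g_k\|^2$ and $\nabla F=\theta w$. By \eqref{eq:F} we may differentiate $\Xi$ under the expectation, and \eqref{eq:gibbs} gives
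\[
\gamma\nabla\log f=\theta\big(w-\kappa(\Pi\otimes\Pi')w\big).
\]
In particular, $\nabla\log f$ is square integrable. For smooth compactly supported $\varphi:\R^n\to\R^n$, integration by parts, first in $Y_k$ and then in $V$ and $Z$, yields
\[
E[j_k(Y_k)\cdot\varphi(Y_k)]=E[Y_k\cdot\varphi(Y_k)-\operatorname{div}\varphi(Y_k)]
=\theta E\big[\nabla\log f(V)\cdot(y_k\otimes\varphi(Y_k))\big].
\]
The two outer expressions are continuous in $\varphi(Y_k)\in L^2$, so they are also equal for $\varphi=j_k$. Averaging over $k$,
\begin{equation}\label{eq:first}
\gamma\rho=\theta^2\big(\|w\|^2-\kappa\|(\Pi\otimes\Pi')w\|^2\big).
\end{equation}

\emph{Step 4: A second-order inequality.} Multiply the law of $V$ by $1+\tau\varphi(V)$, with $\varphi$ bounded and of mean zero. The second derivative of $\Phi$ at $\tau=0$ is nonnegative, that is,
\[
\sum_k\lambda_kE\big|E[\varphi\mid Y_k]\big|^2\le\gamma\|\varphi\|^2+\kappa\|\Pi'\varphi\|^2 .
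\]
Adding a constant to $\varphi$ changes both sides equally, because $\gamma+\kappa=1$. By density and summation over coordinates, the inequality holds for all $\varphi\in\cH$.

Take $\varphi=\bar g-\kappa\Pi'\bar g$ and put $J=\|\bar g\|^2-\kappa\|\Pi'\bar g\|^2$. The right side above equals $\gamma J$. By the Cauchy--Schwarz inequality,
\[
J=E[\bar g\cdot\varphi]=\sum_k\lambda_kE\big[j_k(Y_k)\cdot E[\varphi\mid Y_k]\big]\le\sqrt{\rho\,\gamma J}.
\]
So $J\le\gamma\rho$, which is the premise of \eqref{eq:T}. Its conclusion and \eqref{eq:first} give $\gamma\rho\le\theta^2\gamma\rho$, whence $\rho=0$. Every $Y_k$ is then standard Gaussian, and the minimum of $\Phi$ is nonnegative.
\end{IEEEproof}

\section{Proof of the Converse in Theorem~\ref{thm:main}}\label{app:conv}

\subsection{Optimality Conditions for the Gaussian Code}\label{app:opt}

This subsection does not use (a) or (b). Normalize $\Var U=1$ in \eqref{eq:RDP}. The parameters are $E[X^2]$, $E[XG]$ and $m=(m_X,m_G)=(E[UX],E[UG])$. The constraints are $|m_G|<1$, $E[X^2]\le P$ and
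\[
\zeta:=\Var(X\mid U,G)=\min_{a,b}E(X-aU-b\cdot G)^2\ge0 .
\]
The terms $I(U;Y_k)$ are bounded, and $I(U;G)\to\infty$ as $|m_G|\to1$. So the maximum is attained. It is positive, as one sees by taking $X=\sqrt P\,U$ independent of $G$.

As a minimum of affine functions, $\zeta$ is concave in the parameters, and the constraints can be satisfied strictly. The Karush--Kuhn--Tucker conditions therefore apply. They give a probability vector $\lambda$, supported where $I_k=\RDP$, and numbers $\nu,\mu\ge0$ with $\nu\zeta=0$ and $\mu(P-E[X^2])=0$, such that
\[
2\sum_k\lambda_kI_k+\nu\zeta-\mu E[X^2]
\]
is stationary at the maximizer. Discard the receivers with $\lambda_k=0$. Let $N_0$ be the smallest remaining noise power, and put $\gamma=\nu N_0$, $\kappa=1-\gamma$ and $t=N_0+\zeta$. Since $\nu\zeta=0$, we may replace $\nu\zeta$ by $\gamma\log t$ without affecting stationarity.

Write $Z_k$ as the sum of $Z_0\sim\cN(0,N_0)$ and an independent $\cN(0,N_k-N_0)$ variable. This is allowed because we use only the marginal law of each link. Let $\Sigma$ be the covariance of $V=(X+Z_0,G)$, with first entry $\Sigma_{00}$. Let $M=\Sigma-mm^T$, with lower block $M_G=I-m_Gm_G^T$. Then $M\succ0$ and $\det M=t\det M_G$. Put $a_k=(1,s_k)$ and $v_k(M)=a_k^TMa_k+N_k-N_0$, and define $v_k(\Sigma)$ likewise. We have
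\begin{equation}\label{eq:Ik}
2I_k=\log\frac{v_k(\Sigma)}{v_k(M)}+\log\det M_G .
\end{equation}
Up to a constant, the stationary function is thus $\sum_k\lambda_k\log v_k(\Sigma)+\Lambda(M)-\mu\Sigma_{00}$, where
\[
\Lambda(M)=\gamma\log\det M+\kappa\log\det M_G-\sum_k\lambda_k\log v_k(M).
\]
The gradient of $\Lambda$ is
\[
\Gamma=\gamma M^{-1}+\kappa(0\oplus M_G^{-1})-\sum_k\lambda_k\frac{a_ka_k^T}{v_k(M)} .
\]
Stationarity in $m$ and in the first row of $\Sigma$ says that
\begin{equation}\label{eq:KKT}
\Gamma m=0,\qquad\text{the first row of }\ \Gamma+\sum_k\lambda_k\frac{a_ka_k^T}{v_k(\Sigma)}\ \text{ is }(\mu,0,\dots,0).
\end{equation}

We now whiten $M$. Let $\eta$ be the regression vector of the first coordinate on the others under $M$. Define $L(v_0,s)=((v_0-\eta\cdot s)/\sqrt t,\ M_G^{-1/2}s)$, so that $LML^T=I$. Then $a_k/\sqrt{v_k(M)}=L^Ty_k$, where
\begin{equation}\label{eq:yk}
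y_k=(b_k,\sigma_k)=\frac{\big(\sqrt t,\ M_G^{1/2}(s_k+\eta)\big)}{\sqrt{v_k(M)}},\qquad
1-|y_k|^2=\frac{N_k-N_0}{v_k(M)} .
\end{equation}
With $\hat m=Lm$, the equation $\Gamma m=0$ becomes
\begin{equation}\label{eq:null}
\sum_k\lambda_k(\hat m\cdot y_k)\,y_k=(\gamma I+\kappa\Pi)\hat m .
\end{equation}
Also, \eqref{eq:Ik} reads $e^{2I_k}=(1+(\hat m\cdot y_k)^2)/(1+|\Pi\hat m|^2)$. Since $I_k=\RDP>0$, the number $|\hat m\cdot y_k|$ does not depend on $k$, and it exceeds $|\Pi\hat m|\ge|\hat m\cdot\Pi y_k|$. As $b_k>0$, each $\hat m\cdot y_k$ has the sign of the first coordinate of $\hat m$. Hence some multiple $(m_0,c)$ of $\hat m$, with $m_0>0$ and $c\in\R^d$, satisfies
\begin{equation}\label{eq:plane}
m_0b_k+c\cdot\sigma_k=1\ \text{ for all }k,\qquad
\bar y:=\sum_k\lambda_ky_k=(\bar b,c),\qquad \bar b=\gamma m_0 .
\end{equation}
In particular $\gamma>0$. So $\zeta=0$, which means that $X$ is a function of $(U,G)$, and $t=N_0$.

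\subsection{The Bound on an Arbitrary Code}

Appendix~\ref{app:T} shows that $\gamma\le1$ and that, under (a) or (b), the vectors \eqref{eq:yk} have property (T).

Take any code, and let $V^n$ have columns $V_i=(X_i+Z_{0i},G_i)$. Put $\tilde\Sigma=\frac1n\sum_iE[V_iV_i^T]$. Its lower block is $I$, and $\tilde\Sigma_{00}\le P+N_0$. Since $X^n$ is a function of $(W,G^n)$,
\[
h(G^n|W)=\frac{nd}2\log2\pi e,\qquad h(V^n|W)=h(G^n|W)+\frac n2\log2\pi eN_0 .
\]
Apply Lemma~\ref{lem:ineq} to $LV^n$, conditionally on each message. By \eqref{eq:yk}, the outputs in the lemma have the law of $Y_k^n/\sqrt{v_k(M)}$. The average of $\frac2nD(LV^n)$ over the messages is
\[
\log\det(2\pi eM)+\tr\big[M^{-1}(\tilde\Sigma-M)\big]-\frac2nh(V^n|W),
\]
and the other relative entropies expand in the same way. Collecting terms,
\[
\frac2n\sum_k\lambda_kh(Y_k^n|W)\ge\sum_k\lambda_k\log\big(2\pi e\,v_k(M)\big)-\log\det M_G-\tr\big[\Gamma(\tilde\Sigma-M)\big].
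\]
Because $\Gamma m=0$, we may replace $M$ by $\Sigma$ in the trace. Next, the Gaussian maximum entropy bound and concavity of the logarithm give
\[
\frac2nh(Y_k^n)\le\log\big(2\pi e\,v_k(\Sigma)\big)+\frac{a_k^T(\tilde\Sigma-\Sigma)a_k}{v_k(\Sigma)} .
\]
The matrix $\tilde\Sigma-\Sigma$ vanishes outside its first row and column. Combining the last two bounds with \eqref{eq:Ik} and \eqref{eq:KKT}, we obtain
\[
\frac1n\sum_k\lambda_kI(W;Y_k^n)\le\sum_k\lambda_kI_k+\frac\mu2(\tilde\Sigma_{00}-\Sigma_{00})\le\RDP .
\]
The last step holds because either $\mu=0$ or $\Sigma_{00}=P+N_0$. Fano's inequality now gives $C\le\RDP$.

\section{Verification of Property (T)}\label{app:T}

\subsection{Reduction to a Scalar Inequality}

Put $\varsigma=|c|^2$. Averaging the first equation in \eqref{eq:plane} gives $\bar b^2=\gamma(1-\varsigma)$, so $\varsigma<1$. Let $\av{\cdot}$ denote the average over $k$ with the weights $\lambda_kb_k/\bar b$. Define
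\[
\xi_k=\frac{\bar b}{b_k}-1,\qquad
\delta_k=\sqrt\gamma\Big(\frac{\sigma_k}{b_k}-\frac c{\bar b}\Big),\qquad
q_k=|\delta_k|^2-(c\cdot\delta_k)^2\ge0 .
\]
Then $\av\xi=0$ and $\av\delta=0$, and averaging with the weights $\lambda_k$ is the operation $\av{(1+\xi)\,\cdot\,}$.

From \eqref{eq:plane}, $1/b_k=m_0+c\cdot\sigma_k/b_k$. Subtracting the $\av{\cdot}$-average gives the first identity in \eqref{eq:geom} below. From \eqref{eq:yk}, $1/b_k^2=N_k/N_0+|\sigma_k/b_k|^2$. Multiplied by $\gamma$, this reads
\[
\frac{(1+\xi_k)^2}{1-\varsigma}=\frac{\gamma N_k}{N_0}+|\delta_k|^2+\frac{2\xi_k+\varsigma}{1-\varsigma},
\]
which gives the second:
\begin{equation}\label{eq:geom}
\xi_k=\sqrt{1-\varsigma}\;c\cdot\delta_k,\qquad q_k=1-\gamma N_k/N_0 .
\end{equation}
Thus $\kappa=\max_kq_k\ge0$, so $\gamma\le1$. Since $(c\cdot\delta_k)^2\le\varsigma|\delta_k|^2$, we also have $\xi_k^2\le\varsigma q_k$. Therefore
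\[
|\xi_k|\le p:=\sqrt{\kappa\varsigma}<1 .
\]

\begin{lemma}\label{lem:crit}
Property (T) holds provided that
\begin{equation}\label{eq:crit}
\av{\frac{\kappa+q-2\sqrt\kappa\,\ell}{1+\xi}}\le1
\end{equation}
for all real $\ell_k$ with $\av\ell=0$ and $\ell_k^2\le q_k$.
\end{lemma}

\begin{IEEEproof}
Assume the premise of \eqref{eq:T}. Put $f_k=g_k-\bar g$, $g^\perp=\bar g-\Pi'\bar g$ and $\rho_0=\rho-\|\bar g\|^2$. Then
\[
\av{(1+\xi)f}=0,\qquad \av{(1+\xi)\|f\|^2}\le\rho_0,\qquad \kappa\|g^\perp\|^2\le\gamma\rho_0 ,
\]
the last inequality being the premise rearranged. Let $u_k=(I-cc^T)^{1/2}\delta_k$, so that $|u_k|^2=q_k$ and $\av u=0$. Set $x=\av{\xi f}=-\av f$ and $F=\av{u\otimes f}$. We have $w=\bar y\otimes\bar g+w_1$, where
\[
w_1=\sum_k\lambda_k\,y_k\otimes f_k=\big(-\bar b\,x,\ \sqrt{1-\varsigma}\av{\delta\otimes f}-c\otimes x\big).
\]
By \eqref{eq:geom}, $\av{(c\cdot\delta)f}=x/\sqrt{1-\varsigma}$, and so $\|\av{\delta\otimes f}\|^2=\|F\|^2+\|x\|^2/(1-\varsigma)$.

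Write $(\cdot,\cdot)$ for inner products, and let $(\cdot,\cdot)_*$ be the form defined by $I-\kappa\,\Pi\otimes\Pi'$. Using $|\bar y|^2=\gamma+\kappa\varsigma$, we find
\begin{align*}
\|\bar y\otimes\bar g\|_*^2&=\gamma\|\bar g\|^2+\kappa\varsigma\|g^\perp\|^2,\\
(\bar y\otimes\bar g,w_1)_*&=\kappa(1-\varsigma)(g^\perp,x),\\
\|w_1\|_*^2\le\|w_1\|^2&=(1-\varsigma)\big(\|F\|^2-\kappa\|x\|^2\big).
\end{align*}
With the bound on $\|g^\perp\|$, these give
\[
\|w\|_*^2\le\gamma\rho+(1-\varsigma)\Big[\|F\|^2-\big(\sqrt{\gamma\rho_0}-\sqrt\kappa\|x\|\big)^2\Big].
\]
It remains to show that $\|F\|+\sqrt\kappa\|x\|\le\sqrt{\gamma\rho_0}$.

Choose a unit vector $v\in\cH$ with $(v,x)=\|x\|$. Regard $F/\|F\|$ as a contraction $T:\R^d\to\cH$, with $T=0$ if $F=0$. Then
\[
\|F\|+\sqrt\kappa\|x\|=\av{(Tu+\sqrt\kappa\,\xi v,\ f)}
\le\sqrt{\rho_0}\av{\frac{\|Tu+\sqrt\kappa\,\xi v\|^2}{1+\xi}}^{1/2}.
\]
Write $Tu+\sqrt\kappa\,\xi v=(Tu-\sqrt\kappa\,v)+\sqrt\kappa(1+\xi)v$. Expanding, the last average equals
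\[
\av{\frac{\|Tu-\sqrt\kappa\,v\|^2}{1+\xi}}-\kappa .
\]
This is at most $1-\kappa=\gamma$, by \eqref{eq:crit} with $\ell_k=(Tu_k,v)$.
\end{IEEEproof}

We now prove \eqref{eq:crit}. It is trivial if $\kappa=0$, so let $\kappa>0$. Put $B=\av{(c\cdot\delta)^2}$, so that
\begin{equation}\label{eq:moments}
\av{|\delta|^2}=\av q+B,\qquad \av{\xi^2}=(\kappa-p^2)B/\kappa .
\end{equation}
We will use the identity
\begin{equation}\label{eq:phi}
\frac{\kappa-p^2}{1-p}=1+p-\frac\gamma{1-p}.
\end{equation}
By \eqref{eq:yk}, $\delta_k$ is an affine function of $s_k$ with linear part $\sqrt{\gamma/N_0}\,M_G^{1/2}$, and $M_G\preceq I$. Write $A=s_0\cdot G$, and let $\delta_0$ be the image of $s_0$. Then
\begin{equation}\label{eq:ball}
|\delta_k-\delta_0|^2\le\gamma\Var(S_k-A)/N_0 .
\end{equation}

\subsection{Proof of \eqref{eq:crit} Under Condition (a)}

By (a) and \eqref{eq:geom}, the right side of \eqref{eq:ball} is at most $(1+r_*)\gamma-1+q_k$. Averaging and using \eqref{eq:moments},
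\begin{equation}\label{eq:budget}
\kappa+B\le r_*\gamma .
\end{equation}
In particular $\kappa<\gamma$, so $z:=1-2\kappa>0$. Put $\vartheta_k=1-\ell_k/\sqrt\kappa$. Then $0\le\vartheta_k\le2$ and $\av\vartheta=1$. Since $q_k\le\kappa$, it suffices to prove
\[
\Theta:=\av{\frac\vartheta{1+\xi}}\le\frac1{2\kappa}=\frac1{1-z}.
\]
This is immediate if $p\le z$. Suppose that $p>z$. Then $\kappa-z^2=\gamma(4\kappa-1)$ is positive.

Let $\tau=-\av{\vartheta\xi}=\av{(2-\vartheta)\xi}$. By Jensen's inequality, both $\av{\vartheta\xi^2}$ and $\av{(2-\vartheta)\xi^2}$ are at least $\tau^2$. Hence $\tau^2\le\av{\xi^2}$, and
\[
\Theta=1+\tau+\av{\frac{\vartheta\xi^2}{1+\xi}}\le1+\tau+\frac{2\av{\xi^2}-\tau^2}{1-p}.
\]
Put $z_1=\min\{z,1/3\}$ and use $\tau\le z_1/2+\tau^2/(2z_1)$. The resulting bound is affine in $\tau^2\in[0,\av{\xi^2}]$, so
\[
\Theta\le1+\frac{z_1}2+\frac B\kappa\,\chi(p),\qquad
\chi(p)=(\kappa-p^2)\max\Big\{\frac1{2z_1}+\frac1{1-p},\ \frac2{1-p}\Big\}.
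\]
The continuous function $\chi$ decreases for $p\ge z_1$. Indeed, by \eqref{eq:phi} the first branch has derivative $1-p/z_1-\gamma/(1-p)^2<0$. The second branch applies only when $1-p\le2z_1\le2/3$. There its derivative $2-2\gamma/(1-p)^2$ is negative, because $\gamma>1/2$. We may therefore replace $\chi(p)$ by $\chi(z)$.

\emph{The case $z\le1/3$.} Let $\omega=\kappa/\gamma$, so that $4\kappa-1=(3\omega-1)/(1+\omega)$. The factorization
\[
\omega^2(1+\omega)-r_*(3\omega-1)=\Big(\omega-\frac1{\sqrt3}\Big)^2(\omega+3r_*)\ge0
\]
and \eqref{eq:budget} give $(\kappa+B)(\kappa-z^2)\le r_*\gamma^2(4\kappa-1)\le\kappa^2$. Equivalently, $B(\kappa-z^2)/\kappa\le z^2$. Thus
\[
\Theta\le1+\frac z2+z^2\Big(\frac1{2z}+\frac1{1-z}\Big)=\frac1{1-z}.
\]

\emph{The case $z>1/3$.} Here $\kappa<1/3$, so $2\kappa-3\gamma(4\kappa-1)=(1-3\kappa)(3-4\kappa)>0$. Hence $\chi(z)=\gamma(4\kappa-1)/\kappa\le2/3$. Since $r_*<3/4$, \eqref{eq:budget} gives $B\le(3-7\kappa)/4$. Thus
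\[
\Theta\le\frac76+\frac{3-7\kappa}{6\kappa}=\frac1{2\kappa}.
\]

\subsection{Proof of \eqref{eq:crit} Under Condition (b)}

Now \eqref{eq:ball} and \eqref{eq:geom} give $|\delta_k-\delta_0|^2\le(1-q_k)/4$. Averaging, $\av{|\delta|^2}+|\delta_0|^2\le1/4$. For a receiver with $N_k=N_0$ we have $\kappa=q_k\le|\delta_k|^2\le2|\delta_0|^2+\gamma/2$. Together these yield
\begin{equation}\label{eq:small}
\av q+B\le\frac{3\gamma-1}4\le\frac{9\gamma^2}{16}.
\end{equation}
The numerator in \eqref{eq:crit} lies in $[0,4\kappa]$. Expanding $1/(1+\xi)=1-\xi+\xi^2/(1+\xi)$, the left side of \eqref{eq:crit} is at most
\[
\kappa+\av q-\av{q\xi}+2\sqrt\kappa\av{\ell\xi}+\frac{4\kappa\av{\xi^2}}{1-p}.
\]
Here $-\av{q\xi}\le\sqrt\kappa\av q$ and $2\av{\ell\xi}\le\av q+B$. The quantity \eqref{eq:phi} is at most $2(1-\sqrt\gamma)$, so by \eqref{eq:moments} the last term is at most $8(1-\sqrt\gamma)B$. The sum is therefore at most
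\[
\kappa+(1+2\sqrt\kappa)\av q+\big(\sqrt\kappa+8(1-\sqrt\gamma)\big)B .
\]
Since $\gamma\sqrt{1-\gamma}\le2/(3\sqrt3)$ and $\gamma(1-\sqrt\gamma)\le4/27$, both coefficients are at most $16/(9\gamma)$. By \eqref{eq:small}, the sum is at most $\kappa+\gamma=1$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
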